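\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Three Candidate Plurality is Stablest for Correlations at most $1/2$, with No Balance Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be standard Gaussian vectors with correlation $0<\rho\leq1/2$. We prove that, among all partitions of Euclidean space into three sets $\Omega_1,\Omega_2,\Omega_3$ of arbitrary measures, three $120$ degree sectors uniquely maximize $\sum_i\mathrm{Cov}(1_{\Omega_i}(X),1_{\Omega_i}(Y))$. This gives:
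\begin{itemize}
\item[(i)] The Plurality is Stablest Conjecture for three candidates and all $0<\rho\leq1/2$. Heilman and Tarter proved it for very small $\rho>0$, and Heilman later reached $\rho\leq2/5$.
\item[(ii)] A form of that conjecture, in the same range, in which the candidates need not be equally likely to win.
\end{itemize}
The proof uses no computer assistance. It does not reach correlations above $1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An Informal Introduction}

Suppose $n$ people vote independently and uniformly at random for one of three candidates, and a \textbf{voting method} picks the winner. Then each vote is independently \textbf{corrupted} with probability $1-\rho$, meaning that it is replaced by a fresh random vote. Which method is most likely to pick the same winner before and after the corruption?

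For two candidates, and methods in which no single voter matters much, the answer is majority \cite{MOO10}. Khot, Kindler, Mossel and O'Donnell \cite{KKMO07} predicted that plurality plays this role for more candidates.

Their prediction concerns \textbf{balanced} methods, in which all candidates are equally likely to win. Some such condition is needed, since a method that ignores the votes always picks the same winner. But that method also picks the same winner in two unrelated elections. This suggests a way to compare balanced and unbalanced methods: subtract the agreement that is due to chance. If the candidates win with probabilities $a_1,a_2,a_3$, we define the \textbf{excess agreement} of the method to be
\[
\mathbb{P}(\text{the corruption does not change the winner})-(a_1^2+a_2^2+a_3^2).
\]

\begin{theorem}[\textbf{Main Result, Informal Version}]
Suppose there are three candidates and many voters, and each vote is corrupted with probability at least $1/2$. Among all voting methods in which every voter has small influence, balanced or not, plurality has asymptotically the largest excess agreement.
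\end{theorem}

For balanced methods the subtracted term is always $1/3$, so this contains the Plurality is Stablest Conjecture in the stated range.

\subsection{More Formal Introduction}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. Fix $0<\rho<1$, and let $X,Y\in\R^d$ be jointly Gaussian, each with law $\gamma_d$, with $\E X_iY_j=\rho\cdot1_{(i=j)}$.

\begin{definition}[\textbf{Noise Stability and Covariance}]
For a measurable partition $\Omega=(\Omega_1,\ldots,\Omega_m)$ of $\R^d$, put
\[
S_\rho(\Omega):=\sum_{i=1}^m\mathbb{P}(X\in\Omega_i,\,Y\in\Omega_i),\qquad
C_\rho(\Omega):=S_\rho(\Omega)-\sum_{i=1}^m\gamma_d(\Omega_i)^2 .
\]
\end{definition}

Let $\Theta$ be the partition of $\R^2$ into three $120$ degree sectors with vertex $0$. The following is the three set case of a conjecture stated in \cite{IM12}.

\begin{conj}[\textbf{Standard Simplex Conjecture, Three Sets}]\label{conj}
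If $0<\rho<1$ and $\gamma_d(\Omega_i)=1/3$ for $i=1,2,3$, then $S_\rho(\Omega)\leq S_\rho(\Theta)$.
\end{conj}

Heilman and Tarter \cite{HT21} reduced Conjecture \ref{conj} to the plane. Together with \cite{Hei14}, this proved it for $\rho$ below a tiny absolute constant. Heilman extended the range to $\rho\leq1/10$ in \cite{Hei23}, and to $\rho\leq2/5$ in \cite{Hei26}, where a final operator bound is verified numerically. All of these results for $\rho>0$ assume equal measures.

Two natural extensions of the conjecture are false. Translates of $\Theta$ are not optimal for unequal measures \cite{HMN16}. Also, for each fixed $\rho$, the analogue for $m$ sets of equal measure fails when $m$ is large \cite{Lu26}.

\subsection{Our Contribution}

We enlarge the range of \cite{Hei26} and remove the constraint on the measures.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $0<\rho\leq1/2$ and $d\geq1$. Every measurable partition $\Omega$ of $\R^d$ into three sets, some of which may be empty, satisfies
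\[
C_\rho(\Omega)\leq C_\rho(\Theta).
\]
Equality holds exactly when $d\geq2$ and $\Omega=\Theta\times\R^{d-2}$, up to an orthogonal transformation and null sets. In particular, Conjecture \ref{conj} holds for $0<\rho\leq1/2$.
\end{theorem}

Equivalently,
\begin{equation}\label{penal}
S_\rho(\Omega)\leq S_\rho(\Theta)+\sum_{i=1}^3\big(\gamma_d(\Omega_i)-\tfrac13\big)^2 .
\end{equation}
The coefficient $1$ in front of the sum cannot be lowered uniformly in $\rho$: take $\Omega_1=\R^d$ and let $\rho\to0$. Dividing the theorem by $\rho$ and letting $\rho\to0$ recovers the three set propeller inequality of Khot and Naor \cite{KN09}.

We now state the consequence for voting. Let $\Delta_3:=\{a\in[0,1]^3\colon a_1+a_2+a_3=1\}$. Let $\omega$ be uniform in $\{1,2,3\}^n$, and let $\omega'$ be its corrupted copy. For $f\colon\{1,2,3\}^n\to\Delta_3$, put $S_\rho f:=\E[f(\omega)\cdot f(\omega')]$. The influence $\mathrm{Inf}_i(f_j)$ is the expected variance of $f_j$ in its $i^{th}$ variable, the others being fixed. Write $\mathrm{PLUR}_n$ for plurality, with ties split evenly.

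\begin{cor}[\textbf{Plurality is Stablest, No Balance Assumption}]\label{disc}
For all $0<\rho\leq1/2$ and $\varepsilon>0$ there is $\tau>0$ with the following property. If $f\colon\{1,2,3\}^n\to\Delta_3$ has $\mathrm{Inf}_i(f_j)\leq\tau$ for all $i,j$, then
\[
S_\rho f-\sum_{j=1}^3(\E f_j)^2\leq\lim_{n'\to\infty}S_\rho\mathrm{PLUR}_{n'}-\frac13+\varepsilon .
\]
\end{cor}

\subsection{Outline of the Proof}

We start as in \cite{Hei23,Hei26}. We reduce to the plane by \cite{HT21}, and we rearrange each set into an arc on each circle about the origin. (Averaging over spheres in such problems goes back to \cite{HNPTW21}.) The partition is then described by the fractions $a(r)\in\Delta_3$ of the circle of radius $r$ that the three sets occupy. Compared with $\Theta$, it loses covariance in the nonconstant angular harmonics. It gains covariance in the constant harmonic, since $a(r)$ may vary with $r$. We must show that the loss exceeds the gain.

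In Section \ref{secharm} we bound the loss below using only the first harmonic. We keep both the loss on each circle and the loss caused by variation from circle to circle. Regard $\pi a(r)$ as the angles of a triangle and $r$ as random. The resulting bound is then a simple functional of a random triangle, which we estimate in Section \ref{sectri}. That estimate needs no information about the mean of $a$, and this is why the measures can be arbitrary.

In Section \ref{secrad} we bound the gain in the Laguerre basis, which is also used in \cite{Hei26}. We need two bounds. The first is quadratic in $a-(\frac13,\frac13,\frac13)$ and handles partitions for which this vector is small on average. The second also uses that $a$ is bounded, and it handles all the others.

\section{Reduction to Circles}

We use two known results.

\begin{theorem}[\textbf{Dimension Reduction}, {\cite[Lemma 2.3 and Theorem 1.9]{HT21}}]\label{dim}
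Let $0<\rho<1$ and $2\leq m\leq d+1$. Among partitions of $\R^d$ into $m$ sets of prescribed positive Gaussian measures, $S_\rho$ attains its maximum. Up to a rotation and null sets, every maximizer is the product of a partition of $\R^{m-1}$ with $\R^{d-m+1}$.
\end{theorem}

\begin{theorem}[\textbf{Rearrangement on the Circle}, \cite{BT76}]\label{rear}
Let $K\geq0$ be a bounded nonincreasing function of the distance between two points of the circle, and let $E,F$ be measurable subsets of the circle. Then $\int_E\int_FK$ does not decrease when $E,F$ are replaced by arcs of the same lengths with a common midpoint.
\end{theorem}

Until Section \ref{secproof} we take $d=2$. Let $R:=|X|$ and $R':=|Y|$, and let $\alpha$ be the signed angle from $X$ to $Y$. The argument of $X$ is uniform and independent of $(R,R',\alpha)$, which has density
\begin{equation}\label{joint}
\frac{rr'}{2\pi(1-\rho^2)}\exp\Big(-\frac{r^2+r'^2-2\rho rr'\cos\alpha}{2(1-\rho^2)}\Big).
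\end{equation}
Hence $\E[\cos\ell\alpha\,|\,R,R']\geq0$ for all integers $\ell$, since it is a ratio of modified Bessel functions. The law of $R$ is $\mathrm{d}\mu(r):=re^{-r^2/2}\dd r$. Put $k:=\rho/\sqrt{1-\rho^2}$. Given $R=r$, the angle $\alpha$ has density $p_{kr}/(2\pi)$, where
\begin{equation}\label{pdef}
p_s(\alpha):=e^{-s^2/2}\int_0^\infty e^{su\cos\alpha}\dd\mu(u)=:1+2\sum_{\ell\geq1}\lambda_\ell(s)\cos\ell\alpha .
\end{equation}

\textbf{Summary of Notation.} Let $a\in\Delta_3$, and let $z$ be a bounded measurable vector valued function on $(0,\infty)$.
\begin{itemize}
\item $c_j:=\binom{2j}{j}4^{-j}$, and $L_j$ is the $j^{th}$ Laguerre polynomial.
\item $q(a):=(\sin\pi a_1,\sin\pi a_2,\sin\pi a_3)$ and $h(a):=\frac94-|q(a)|^2$.
\item $\Phi_s(A):=\sum_{\ell\geq1}\lambda_\ell(s)\ell^{-2}\sin^2\ell A$ and $H_s(a):=3\Phi_s(\pi/3)-\sum_i\Phi_s(\pi a_i)$.
\item $D(z):=\frac12\E\big[|z(R)-z(R')|^2\cos\alpha\big]$.
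\item $V_\rho(z):=\sum_{j\geq1}\rho^{2j}\big|\int z(r)L_j(r^2/2)\dd\mu(r)\big|^2$.
\end{itemize}

\begin{lemma}[\textbf{Loss Minus Gain}]\label{red}
Let $\Omega$ be a partition of $\R^2$ into three sets, and let $a_i(r)$ be the fraction of the circle of radius $r$ that lies in $\Omega_i$. Then
\begin{equation}\label{lossgain}
C_\rho(\Theta)-C_\rho(\Omega)\geq\frac{2}{\pi^2}\Big(\int H_{kr}(a(r))\dd\mu(r)+D(q\circ a)\Big)-V_\rho(a).
\end{equation}
If $a=(\frac13,\frac13,\frac13)$ almost everywhere and $C_\rho(\Omega)=C_\rho(\Theta)$, then $\Omega$ consists of three $120$ degree sectors with vertex $0$, up to null sets.
\end{lemma}

\begin{proof}
Condition on $(R,R')$, apply Theorem \ref{rear} to each $\Omega_i$ separately, and expand the arcs in Fourier series. This gives
\begin{equation}\label{four}
S_\rho(\Omega)\leq\E[a(R)\cdot a(R')]+\frac{2}{\pi^2}\sum_{\ell\geq1}\frac1{\ell^2}\sum_{i=1}^3\E\big[\sin(\ell\pi a_i(R))\sin(\ell\pi a_i(R'))\cos\ell\alpha\big],
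\end{equation}
with equality for $\Theta$. The functions $L_j(r^2/2)$ form an orthonormal basis of $L^2(\mu)$. They are the radial Hermite polynomials of degree $2j$, so the first term of \eqref{four} equals $\sum_i\gamma_2(\Omega_i)^2+V_\rho(a)$.

In the remaining terms write $uv=\frac12u^2+\frac12v^2-\frac12(u-v)^2$. The last part contributes a nonpositive amount for each $\ell$. Keeping it only for $\ell=1$ gives \eqref{lossgain}.

In the equality case, \eqref{four} is an equality. For $t>0$, the kernel $e^{t\cos\alpha}$ is the sum of $te^{-t}\cos\alpha$ and a nonnegative nonincreasing function of $|\alpha|$. So for almost all $(r,r')$, rearrangement also gives equality for the kernel $\cos\alpha$. That is, the numbers $\zeta_i(r):=\int_0^{2\pi}1_{\Omega_i}(re^{\mathrm{i}\theta})e^{\mathrm{i}\theta}\dd\theta$ satisfy $\mathrm{Re}\,\zeta_i(r)\overline{\zeta_i(r')}=3$. A set of length $2\pi/3$ has $|\zeta_i|\leq\sqrt3$, with equality only for an arc. So $\Omega_i$ meets almost every circle in an arc, and the midpoint of this arc has a fixed direction.
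\end{proof}

\section{Keeping Only the First Harmonic}\label{secharm}

For $s>0$ define
\[
\beta(s):=\int_0^{\pi/3}\varpi(\theta)\big(1-p_s(\pi-\theta)\big)\dd\theta,\qquad
\varpi(\theta):=2\theta+\sqrt3-\frac{2\pi}{3}.
\]
The next proof uses Hermite interpolation in the manner of Yudin \cite{Yud92} and Cohn and Kumar \cite{CK07}.

\begin{lemma}[\textbf{The Loss on One Circle}]\label{herm}
For all $s>0$ and $a\in\Delta_3$, we have $h(a)\geq0$, $H_s(a)\geq\beta(s)h(a)$, and $\lambda_1(s)\geq\beta(s)$.
\end{lemma}

\begin{proof}
Put $A_i:=\pi a_i$. Choose unit complex numbers $\zeta_1,\zeta_2,\zeta_3$ with consecutive angular gaps $2A_i$. For every integer $\ell$,
\begin{equation}\label{nine}
4\sum_i\sin^2\ell A_i=9-|\zeta_1^\ell+\zeta_2^\ell+\zeta_3^\ell|^2\leq9 .
\end{equation}
The case $\ell=1$ gives $h\geq0$.

Since $\cos2A=2\cos^2A-1$, formula \eqref{pdef} gives $p_s(2A)=\sum_{J\geq0}b_J\cos^{2J}A$ with $b_J\geq0$. Taking means, $\sum_Jb_Jc_J=1$. Also $\Phi_s''(A)=p_s(2A)-1$, and by telescoping,
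\[
\cos^{2J}A-c_J=-c_J\sum_{j=1}^J\frac{(\cos^{2j}A)''}{4j^2c_j}.
\]
Therefore $\Phi_s(A)=\Phi_s(\pi/2)-F(\cos^2A)$, where $F(u)=\sum_{j\geq1}f_ju^j$ and all $f_j\geq0$.

Let $Q(u)=\beta_1u-\beta_2u(1-u)$ be the quadratic with $Q(0)=0$ that is tangent to $F$ at $1/4$. Since $F''\geq0$, we have $\beta_2\geq0$. Since $F'''\geq0$, the difference $F(u)-Q(u)$ is a nonnegative multiple of $u(u-\frac14)^2$ on $[0,1]$. Using \eqref{nine} with $\ell=2$,
\[
H_s(a)\geq\sum_iQ(\cos^2A_i)-3Q(\tfrac14)
=\beta_1h(a)+\frac{\beta_2}{4}\Big(\frac94-\sum_i\sin^22A_i\Big)\geq\beta_1h(a).
\]

Solving for $Q$ gives $\beta_1=3F'(\frac14)-8F(\frac14)$. Integrating $\Phi_s''$ from $\pi/2$, where $\Phi_s'$ vanishes, gives
\[
F'(\tfrac14)=\frac1{\sqrt3}\int_0^{\pi/3}\big(1-p_s(\pi-\theta)\big)\dd\theta,\qquad
F(\tfrac14)=\frac14\int_0^{\pi/3}\Big(\frac\pi3-\theta\Big)\big(1-p_s(\pi-\theta)\big)\dd\theta .
\]
So $\beta_1=\beta(s)$. Finally, comparing the coefficients of $\cos2A$ in the two formulas for $\Phi_s$,
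\[
\lambda_1(s)=\sum_{j\geq1}f_j4^{1-j}\binom{2j}{j-1}\geq\sum_{j\geq1}f_j4^{1-j}(3j-2)=\beta_1.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{An Explicit Weight}]\label{weight}
For all $s>0$, we have $\beta(s)\geq\sqrt{\pi/8}\cdot s/(1+s^2/4)$.
\end{lemma}

\begin{proof}
Put $z:=s^2/2$ and $m_J:=\int_0^{\pi/3}\varpi(\theta)\cos^J\theta\dd\theta$. The positive part of $\varpi$ has integral $3/4$, and its negative part has integral less than $0.033$. In particular $m_0>0.717$.

Suppose first that $z\geq1.3$, so that $s\geq1.6$. For $0\leq\theta\leq\pi/3$,
\[
0\leq p_s(\pi-\theta)\leq e^{-1.3}\int e^{-0.8u}\dd\mu(u)\leq0.273\cdot0.42<0.115 .
\]
So $\beta(s)>0.717-\frac34\cdot0.115>\sqrt{\pi/8}$. This suffices, since $s\leq1+s^2/4$.

Now suppose that $z\leq1.3$. Expanding \eqref{pdef} in powers of $s$,
\begin{equation}\label{series}
e^z\beta(s)=\sum_{j\geq0}\frac{z^j}{j!}\Big(\sqrt{\pi z}\,m_{2j+1}+m_0-\frac{m_{2j}}{c_j}\Big).
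\end{equation}
For $\ell\geq1$,
\[
\int_0^{\pi/3}\varpi(\theta)\cos\ell\theta\dd\theta=\frac{\sqrt3\sin(\ell\pi/3)}{\ell}-\frac{2-2\cos(\ell\pi/3)}{\ell^2}.
\]
It follows that $m_1=\frac12$, $m_3>0.2638$, $m_5>0.152$ and $m_7>0.093$. It also follows that $m_0-m_{2j}/c_j$ equals $0,0,\frac3{16},\frac{27}{80}$ for $j=0,1,2,3$.

For $j\geq4$ we use $m_{2j+1}\geq-0.033$ and
\[
m_{2j}\leq\int_0^{\pi/2}2\theta\cos^{2j}\theta\dd\theta-0.36\cdot\frac\pi2c_j\leq\frac1j-0.56c_j\leq m_0c_j .
\]
Here we used $\cos\theta\leq e^{-\theta^2/2}$ and $c_j\geq1/(2\sqrt j)\geq1/j$. We also have $\sum_{j\geq4}z^j/j!\leq0.057z^4\leq0.075z^3$ and $2/\sqrt{\pi z}\geq0.989$. So \eqref{series} gives
\[
\frac{2e^z\beta(s)}{\sqrt{\pi z}}\geq1+0.527z+0.244z^2+0.081z^3 .
\]
The product of the right side with $1+z/2$ is at least
\[
1+z+\tfrac12z^2+0.2z^3+0.04z^4\geq1+z+\tfrac12z^2+\tfrac16z^3+0.057z^4\geq e^z .
\]
Thus $\beta(s)\geq\frac12\sqrt{\pi z}/(1+z/2)$, as claimed.
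\end{proof}

The next proof is the coupling method for spectral gaps; see \cite{CW94}.

\begin{lemma}[\textbf{The Loss Between Circles}]\label{gap}
For every bounded measurable $z\colon(0,\infty)\to\R^3$,
\[
D(z)\geq(1-\rho^2)\min_{c\in\R^3}\int\lambda_1(kr)|z(r)-c|^2\dd\mu(r).
\]
\end{lemma}

\begin{proof}
Weight the law of $(R,R')$ by $\E[\cos\alpha\,|\,R,R']$. The result is a symmetric positive measure with marginals $\lambda_1(kr)\dd\mu(r)$, so it defines a reversible Markov operator $K$. We must show that $K$ has norm at most $\rho^2$ on mean zero functions.

Use the variable $u=r^2/(2(1-\rho^2))$. By \eqref{joint}, the measure has density proportional to
\[
e^{-u-u'}I_1(2\rho\sqrt{uu'})=e^{-u-u'}\sum_{j\geq0}\frac{(\rho^2uu')^{j+1/2}}{j!\,(j+1)!}.
\]
So one step from $u$ can be taken as follows. Put $v:=\rho^2u$, and choose $J$ with $\mathbb{P}(J=j)$ proportional to $v^j\Gamma(j+\frac32)/(j!\,(j+1)!)$. Then choose $u'$ from the gamma law of shape $J+\frac32$ and scale $1$. Both choices are stochastically increasing in their parameters.

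By Euler's integral, the sum of the weights of $J$ is a constant times
\[
e^v\int_0^1t^{-1/2}(1-t)^{1/2}e^{-vt}\dd t .
\]
Differentiating its logarithm gives $\E J=v-m(v)$. Here $m(v)$ is the mean of the probability density proportional to $t^{-1/2}(1-t/v)^{1/2}e^{-t}$ on $(0,v)$. These densities increase with $v$ in likelihood ratio order, so $m$ is increasing.

Consequently, for $u_1<u_2$, the monotone coupling satisfies
\[
\E|u_2'-u_1'|=\E u_2'-\E u_1'\leq\rho^2(u_2-u_1).
\]
So $K$ multiplies Lipschitz constants by at most $\rho^2$. The stationary law has finite variance, so $\|K^ng\|_2=O(\rho^{2n})$ for every Lipschitz $g$ of mean zero. Such functions are dense among mean zero functions, and $K$ is self-adjoint. The spectral theorem now gives the claim.
\end{proof}

\section{Random Triangles}\label{sectri}

For $a\in\Delta_3$, put $q=q(a)$ and
\[
x:=a-(\tfrac13,\tfrac13,\tfrac13),\qquad \sigma:=q_1+q_2+q_3,\qquad
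y:=q-\tfrac\sigma3(1,1,1),\qquad T:=\tfrac92-\sqrt3\,\sigma .
\]
Note that $|x|^2\leq2/3$ and
\begin{equation}\label{hid}
h=T-T^2/9-|y|^2 .
\end{equation}

\begin{lemma}[\textbf{Sines of a Triangle}]\label{sines}
For every $a\in\Delta_3$:
\begin{itemize}
\item[(a)] $\sigma\leq\frac83-4|x|^2$, and $0\leq q_i\leq\sigma/2$ for each $i$.
\item[(b)] $\frac92\geq T\geq(27-12\sqrt3)|x|^2+(16\sqrt3-27)(|x|^2-\frac16)_+$.
\item[(c)] $|y|^2\leq2x\cdot y$.
\item[(d)] $|y|^2\leq4|x|^2-\frac{16}{3}(|x|^2-\frac16)_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $a_1\geq a_2\geq a_3$. The $q_i$ are the side lengths of a possibly degenerate triangle with angles $\pi a_i$. So $q_1\geq q_2\geq q_3\geq0$ and $q_1\leq\sigma/2$. Summing the inequalities $\sin\pi a_i\leq4a_i(1-a_i)$ completes the proof of (a).

(b) The upper bound is clear. For $|x|^2\geq1/6$, the lower bound restates (a). So it suffices to show that $\frac{3\sqrt3}{2}-\sigma\geq\kappa|x|^2$, where $\kappa:=9\sqrt3-12<3.6$.

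Put $t:=a_3$ and $\delta:=(a_1-a_2)/2$, so that $0\leq\delta\leq(1-3t)/2$. Then $|x|^2=\frac32(\frac13-t)^2+2\delta^2$, and
\[
\frac{3\sqrt3}{2}-\sigma=g(t)+2\cos\frac{\pi t}{2}\,(1-\cos\pi\delta),\qquad
g(t):=\frac{3\sqrt3}{2}-2\cos\frac{\pi t}{2}-\sin\pi t .
\]
We have $g(\frac13)=g'(\frac13)=0$, and $g'''>0$ on $[0,\frac13]$. So $g(t)/(\frac13-t)^2\geq9g(0)=\frac32\kappa$.

If $\delta\leq\frac13$, then $\cos\frac{\pi t}2\geq\frac{\sqrt3}{2}$ and $1-\cos\pi\delta\geq\frac92\delta^2$. If $\delta>\frac13$, then $t\leq\frac19$, so $\cos\frac{\pi t}2\geq0.98$, and also $1-\cos\pi\delta\geq4\delta^2$. In both cases the second term is at least $2\kappa\delta^2$.

(c) Consider $\psi(t):=1-3t+\sin\pi t-\cos(\pi t/2)$ on $[0,\frac13]$. It vanishes at both endpoints, $\psi'(0)>0$, and $\psi''$ changes sign once, from positive to negative. So $\psi\geq0$. Taking $t=a_3$, the chord of $\sin\pi(\cdot)$ over $[a_3,(a_1+a_2)/2]$ has slope at most $2$.

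Put $d_{ij}:=a_i-a_j$ and $e_{ij}:=q_i-q_j$. By concavity of the sine, the slope bound implies
\[
e_{12}\leq2d_{12},\qquad e_{13}\leq2d_{13},\qquad e_{13}+e_{23}\leq2(d_{13}+d_{23}).
\]
Since $e_{12}\geq0$ and $e_{13}\geq e_{23}\geq0$,
\[
3(2x\cdot y-|y|^2)=\sum_{i<j}e_{ij}(2d_{ij}-e_{ij})\geq e_{23}(2d_{13}+2d_{23}-e_{13}-e_{23})\geq0 .
\]

(d) By (c), $|y|^2\leq4|x|^2$. Also $|q|^2\leq\min(\sigma,\sigma^2/2)$. Treating $\sigma\leq2$ and $\sigma\geq2$ separately, we get $|y|^2=|q|^2-\sigma^2/3\leq\sigma/3$. By (a), this is at most $\frac89-\frac43|x|^2$. The smaller of the two bounds is the one in (d).
\end{proof}

For a random element $a$ of $\Delta_3$, define
\begin{equation}\label{edef}
\cE:=\E h+\tfrac34\E|q-\E q|^2,\qquad N:=\E|x|^2,\qquad b:=|\E x| .
\end{equation}

\begin{lemma}[\textbf{Key Lemma}]\label{key}
Every random element of $\Delta_3$ satisfies
\begin{align*}
\cE&>4.17(N-b^2)&&\text{if }0<N\leq0.055,\\
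\cE&>3.3N+0.04-3b^2&&\text{if }N\geq0.055 .
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta:=|\E y|$, $\zeta:=(\E|y-\E y|^2)^{1/2}$ and $M:=\E(|x|^2-\frac16)_+$. Then $N-\frac16\leq M\leq\frac34N$. Parts (c) and (d) of Lemma \ref{sines}, together with the Cauchy--Schwarz inequality, give
\begin{align}
\eta^2+\zeta^2&\leq2b\eta+2\zeta\sqrt{N-b^2},\label{c1}\\
\eta^2+\zeta^2&\leq4N-\tfrac{16}{3}M .\label{c2}
\end{align}
By \eqref{hid},
\[
\cE=\E\big[T-T^2/36\big]-(\E T)^2/12-\eta^2-\zeta^2/4 .
\]

Regarded as a function of the random variable $T\in[0,\frac92]$, the right side is monotone, because $1-T/18-\E T/6\geq0$. So we may replace $T$ by the lower bound $T_0$ of Lemma \ref{sines}(b).

As a function of $|x|^2$, the quantity $T_0-T_0^2/36$ is concave on $[0,\frac16]$ and on $[\frac16,\frac23]$. At $0,\frac16,\frac23$ its values are $0$, $1.0060\ldots$ and $3.9375$. So it is at least $6.036|x|^2-0.174(|x|^2-\frac16)_+$. Also $(\E T_0)^2/12\leq3.22N^2+0.771NM$, since $M\leq\frac34N$. Therefore
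\begin{equation}\label{base}
\cE\geq6.036N-3.22N^2-(0.174+0.771N)M-\eta^2-\zeta^2/4 .
\end{equation}

\textbf{Case 1: $N\leq0.2$.} Here $0.174+0.771N\leq\frac13$. Using \eqref{c2} to eliminate $M$,
\[
\cE\geq5.786N-3.22N^2-\tfrac{15}{16}\eta^2-\tfrac3{16}\zeta^2 .
\]
For $\xi>\frac{15}{16}$, multiply \eqref{c1} by $\xi$ and complete squares to get
\[
\tfrac{15}{16}\eta^2+\tfrac3{16}\zeta^2\leq\frac{\xi^2}{\xi-\frac{15}{16}}\,b^2+\frac{\xi^2}{\xi-\frac3{16}}\,(N-b^2).
\]
For $\xi=6/5$, the right side is at most $1.423N+4.17b^2$. So
\[
\cE-4.17(N-b^2)\geq0.193N-3.22N^2,
\]
which is positive for $0<N\leq0.055$. For $\xi=4/3$, the right side is at most $1.552N+3b^2$. So
\[
\cE-(3.3N+0.04-3b^2)\geq0.934N-3.22N^2-0.04 .
\]
This concave function exceeds $0.001$ at $N=0.055$ and at $N=0.2$.

\textbf{Case 2: $N\geq0.2$.} In \eqref{base}, use \eqref{c2} to eliminate $\zeta$. The coefficient of $M$ becomes positive, so we may then substitute $M\geq N-\frac16$. This gives
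\[
\cE-(3.3N+0.04)\geq3.023N-3.991N^2-0.234-\tfrac34\eta^2 .
\]

Lemma \ref{sines}(c) says that $|y-x|\leq|x|$. So $\eta\leq b+\sqrt N$, and hence $\frac34\eta^2\leq N+3b^2$. The concave function $2.023N-3.991N^2-0.234$ exceeds $0.01$ at $N=0.2$ and at $N=0.3$. This settles $0.2\leq N\leq0.3$.

Finally, Lemma \ref{sines}(a) gives $|\E q|^2\leq\frac12(\E\sigma)^2$. So $\eta^2\leq\frac16(\E\sigma)^2\leq\frac16(\frac83-4N)^2$, and
\[
\cE-(3.3N+0.04)\geq5.689N-5.991N^2-1.123 .
\]
This concave function exceeds $0.006$ at $N=0.3$ and at $N=2/3$. Since $N\leq2/3$, the proof is complete.
\end{proof}

\section{The Radial Term}\label{secrad}

Put
\[
w(r):=\frac{r}{1+r^2/12},\qquad Z:=\int w\dd\mu .
\]
Jensen's inequality for the probability measure $\sqrt{2/\pi}\,r\dd\mu(r)$, under which $r^2$ has mean $3$, gives $Z\geq\frac45\sqrt{\pi/2}>1$.

Given a measurable $a\colon(0,\infty)\to\Delta_3$, we regard $a(r)$ as a random element of $\Delta_3$ by giving $r$ the law $w\dd\mu/Z$. From now on $\cE,N,b$ denote the corresponding quantities \eqref{edef}. Define
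\[
W:=\frac{\pi^2}{2Z}\sqrt{\frac{24}{\pi}}\;V_{1/2}(a).
\]

\begin{lemma}[\textbf{Two Bounds on the Gain}]\label{gain}
We have $W\leq4.17(N-b^2)$ and $W\leq3.3N+0.04-3b^2$.
\end{lemma}

\begin{proof}
For a positive weight $v$, consider the positive semidefinite matrix
\[
A^v_{jl}:=2^{2-j-l}\sqrt{\frac2\pi}\int\frac{L_j(r^2/2)L_l(r^2/2)}{v(r)}\dd\mu(r),\qquad j,l\geq1 .
\]
Let $z$ be a bounded scalar function and let $\xi$ be a finitely supported unit vector. By the Cauchy--Schwarz inequality,
\[
\Big(\int z(r)\sum_{j\geq1}2^{-j}\xi_jL_j(r^2/2)\dd\mu(r)\Big)^2\leq\frac14\sqrt{\frac\pi2}\,\|A^v\|\int vz^2\dd\mu .
\]
Take the supremum over $\xi$, and let $z$ run over the coordinates of $x-\E x$. Since $V_{1/2}$ is unchanged by adding constants,
\begin{equation}\label{cs}
W\leq\frac{\sqrt3\,\pi^2}{4}\,\|A^v\|\cdot\frac1Z\int v\,|x-\E x|^2\dd\mu,\qquad\frac{\sqrt3\,\pi^2}{4}<4.274 .
\end{equation}
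Because $A^v$ is positive semidefinite, its norm is at most the norm of its leading $3\times3$ block plus $\sum_{j\geq4}A^v_{jj}$.

\textbf{The first bound.} Take $v=w$. Then $A^w_{jl}=2^{2-j-l}G_{jl}$, where
\[
G_{jl}=\E\big[L_j(U)L_l(U)(1+U/6)\big]
\]
and $U$ has the gamma law of shape $1/2$ and scale $1$. From the moments of $U$,
\[
(G_{jl})_{j,l\leq3}=\begin{pmatrix}43/48&73/192&127/384\\73/192&637/768&505/1536\\127/384&505/1536&817/1024\end{pmatrix}.
\]
So the leading block of $A^w$ is positive and entrywise at most
\[
\begin{pmatrix}0.8959&0.1902&0.0827\\0.1902&0.2074&0.0411\\0.0827&0.0411&0.0499\end{pmatrix}.
\]
This matrix maps $(1,\,0.261,\,0.104)$ to at most $0.955$ times that vector, coordinate by coordinate. By the Schur test, the block has norm at most $0.955$.

For the tail, we use the identities
\[
L_j=\sum_{i=0}^jc_{j-i}L_i^{(-1/2)},\qquad
\E L_i^{(-1/2)}(U)L_l^{(-1/2)}(U)=c_i1_{(i=l)},\qquad\sum_{i=0}^jc_{j-i}c_i=1 .
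\]
For $j\geq4$, they give $\E L_j(U)^2=\sum_ic_{j-i}^2c_i\leq c_j+\frac12(1-c_j)<0.64$. Next, $\int_0^\infty uL_j(u)^2e^{-u}\dd u=2j+1$, so the Cauchy--Schwarz inequality gives $\E\,UL_j(U)^2\leq\sqrt{(2j+1)/\pi}$. Since $\sqrt{2j+1}\leq(j+5)/3$,
\[
\sum_{j\geq4}A^w_{jj}\leq\sum_{j\geq4}4^{1-j}\Big(0.64+\frac{j+5}{18\sqrt\pi}\Big)<0.02 .
\]
Thus $\|A^w\|\leq0.975$. The first bound follows from \eqref{cs}, as $4.274\cdot0.975<4.17$.

\textbf{The second bound.} Put $t:=0.45$, and define $v$ by
\[
\frac1{v(r)}=\frac1{\max(r,t)}+\frac r{12}.
\]
Since $v\geq w$, the tail of the trace is still less than $0.02$. Each $G_{jl}$ is reduced by
\[
B_{jl}:=\sqrt{\frac2\pi}\int_0^t\Big(1-\frac rt\Big)L_j(r^2/2)L_l(r^2/2)e^{-r^2/2}\dd r .
\]
For $j\leq3$ and $0\leq u\leq t^2/2$, we have $0\leq1-ju\leq L_j(u)\leq1$. So for $j,l\leq3$,
\[
\frac{t}{\sqrt{2\pi}}\Big(1-\frac{(j+l+1)t^2}{12}\Big)\leq B_{jl}\leq\frac{t}{\sqrt{2\pi}}<0.18 .
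\]
Hence the leading block of $A^v$ is positive and entrywise at most
\[
\begin{pmatrix}0.7255&0.1065&0.0416\\0.1065&0.1663&0.0210\\0.0416&0.0210&0.0400\end{pmatrix}.
\]
The Schur test with $(1,\,0.186,\,0.065)$ bounds its norm by $0.75$. So $\|A^v\|\leq0.77$, and $4.274\cdot0.77<3.291$.

We have $v(r)-w(r)\leq(t-r)_+$, so $\int(v-w)\dd\mu\leq t^3/6$. Also
\[
|x-\E x|^2\leq(\sqrt{2/3}+b)^2\leq0.8+6b^2 .
\]
Using $Z>1$, $3.291\,t^3/6<0.05$ and $b^2\leq N$, we obtain from \eqref{cs} that
\[
W\leq3.291(N-b^2)+0.05(0.8+6b^2)\leq3.3N+0.04-3b^2.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $d=2$. Since $\rho\leq1/2$, we have $k^2\leq1/3$ and $1-\rho^2\geq3/4$. By Lemmas \ref{herm} and \ref{weight},
\[
\lambda_1(kr)\geq\beta(kr)\geq\sqrt{\pi/8}\,k\,w(r),\qquad\forall\,r>0 .
\]
So Lemmas \ref{herm} and \ref{gap} give
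\[
\int H_{kr}(a(r))\dd\mu(r)+D(q\circ a)\geq\sqrt{\pi/8}\,kZ\cE .
\]
Also $4\rho\sqrt{1-\rho^2}\leq\sqrt3$, so
\[
V_\rho(a)\leq4\rho^2V_{1/2}(a)\leq\sqrt3\,kV_{1/2}(a)=\frac2{\pi^2}\sqrt{\pi/8}\,kZW .
\]
Substituting both estimates into \eqref{lossgain},
\[
C_\rho(\Theta)-C_\rho(\Omega)\geq\frac2{\pi^2}\sqrt{\pi/8}\,kZ\,(\cE-W).
\]
If $N>0$, then $\cE>W$ by Lemmas \ref{key} and \ref{gain}. If $N=0$, then $\cE=W=0$ and $a=(\frac13,\frac13,\frac13)$ almost everywhere, so Lemma \ref{red} identifies the equality case. This proves the theorem for $d=2$. The case $d=1$ follows by taking a product with $\R$.

Now let $d\geq3$, and let $m$ be the number of sets in $\Omega$ of positive measure. If $m=1$, then $C_\rho(\Omega)=0<C_\rho(\Theta)$. Otherwise, $C_\rho$ and $S_\rho$ differ by a constant on the partitions with the same measures as $\Omega$. By Theorem \ref{dim}, $C_\rho$ attains its maximum on this class, and every maximizer depends on at most two coordinates after a rotation. The planar case gives $C_\rho(\Omega)\leq C_\rho(\Theta)$. If equality holds, then $\Omega$ is itself such a maximizer, and the planar equality case applies to it.
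\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
By \cite[Theorem 7.1]{IM12}, there is $\tau>0$ such that, for every $f$ with all influences at most $\tau$, some Gaussian partition $\Omega$ has measures $\E f_1,\E f_2,\E f_3$ and satisfies $|S_\rho(\Omega)-S_\rho f|\leq\varepsilon$. By the central limit theorem, $S_\rho\mathrm{PLUR}_{n'}\to S_\rho(\Theta)$; see \cite[Section 7]{IM12}. Now apply Theorem \ref{main} to $\Omega$.
\end{proof}

\section{Larger Correlations and More Candidates}

The statement one would most like is \eqref{penal} for every $0<\rho<1$, which would imply Conjecture \ref{conj} in full. We have neither proved nor disproved it. The constants in Lemmas \ref{key} and \ref{gain} nearly meet at $\rho=1/2$, so a substantially larger range needs further input. In particular, our argument discards the loss between circles in every harmonic except the first.

The restriction to three sets is essential. As $\rho\to0$, the ratio $C_\rho(\Omega)/\rho$ tends to $\sum_i|\int_{\Omega_i}u\dd\gamma_d(u)|^2$. This limit is $9/(8\pi)=0.358\ldots$ for $\Theta$, but only $0.353\ldots$ for the four cones over a regular tetrahedron. So for four sets and small $\rho$, the regular simplex does not maximize $C_\rho$: it is beaten by $\Theta$ together with an empty set.

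\end{document}
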